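\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\title[Quadratic estimates for Clifford operators: a short proof]{Quadratic estimates and bounded $H^\infty$-functional calculus \\ of bisectorial Clifford operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a classical theorem of A. McIntosh, the $H^\infty$-functional calculus of a Hilbert space operator is bounded exactly when quadratic estimates hold. F. Colombo, F. Mantovani and P. Schlosser obtained the corresponding theorem for bisectorial Clifford operators and the calculus based on the $S$-spectrum. We give a short proof of their theorem in its full form. The main step leads from two-sided quadratic estimates to the bounded calculus. It consists in applying the lower estimate three times and ordering the three scales. This step needs no reproducing formula, no Schur test and no convergence lemma, and it works for complex operators as well.
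\end{abstract}

\maketitle

AMS Classification 47A10, 47A60.

\section{Introduction}

The $H^\infty$-functional calculus of A. McIntosh \cite{McI} assigns a closed operator $f(T)$ to an injective sectorial or bisectorial operator $T$ and a bounded holomorphic function $f$. Even in a Hilbert space, $f(T)$ can be unbounded \cite{MY}. McIntosh showed that boundedness of the calculus is equivalent to quadratic estimates. Accounts of this theorem are given in \cite{ADM,ISEM,Haase,HNVW}, and versions for Banach spaces in \cite{CDMY,HH}. \medskip

For operators in a module over the Clifford algebra $\mathbb{R}_n$, the role of the spectrum is played by the $S$-spectrum, see \cite{CGK}. The associated $H^\infty$-functional calculus was introduced in \cite{ACQS} and carried over to bisectorial Clifford operators in \cite{MS24}. In this setting, F. Colombo, F. Mantovani and P. Schlosser proved the following analogue of McIntosh's theorem \cite[Theorem~4.7]{CMS}, which has since been applied to spectral projectors and gradient operators in \cite{MS26}. Let $T$ be an injective bisectorial operator of angle $\omega$ in a Hilbert module $V$, let $\theta\in(\omega,\frac{\pi}{2})$, and write
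\begin{equation}\label{Eq_Quadratic_norm}
\Vert v\Vert_{g,T}:=\bigg(\int_{-\infty}^\infty\Vert g(tT)v\Vert^2\frac{dt}{|t|}\bigg)^{\frac{1}{2}}\in[0,\infty],\qquad v\in V.
\end{equation}
With the function spaces of Definition~\ref{defi_Spaces}, these three properties are equivalent: \medskip

\begin{enumerate}
\item[i)] $f(T)$ is bounded, with $\Vert f(T)\Vert\leq c\Vert f\Vert_\infty$, for all $f\in\mathcal{N}^\infty(D_\theta)$; \medskip

\item[ii)] $c_g\Vert v\Vert\leq\Vert v\Vert_{g,T}\leq d_g\Vert v\Vert$ with $c_g,d_g>0$, for some/each $0\neq g\in\mathcal{N}^0(D_\theta)$; \medskip

\item[iii)] $\Vert v\Vert_{g,T}\leq\widetilde{c}_g\Vert v\Vert$ and $\Vert v\Vert_{g,T^*}\leq\widetilde{d}_g\Vert v\Vert$, for some/each $0\neq g\in\mathcal{N}^0(D_\theta)$.
\end{enumerate}

\medskip The delicate point is to get from ii) back to i) or iii), because ii) concerns a single function $g$ and says nothing about the adjoint. The proofs known to us, complex or Clifford, do this by a comparison of quadratic norms, see \cite[Sections~E and F]{ADM}, \cite[Chapters~6 and 7]{Haase} and \cite[Proposition~4.4]{CMS}. One expands a vector by a Calder\'on reproducing formula and bounds the resulting integral operator on $L^2(\frac{dt}{|t|})$ by Schur's test or Young's inequality. Usually a convergence lemma justifies the expansion and the passage to functions without decay. \medskip

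The aim of this paper is to show that the comparison of quadratic norms can be left out. Three applications of the lower estimate in ii) give
\begin{equation*}
c_g^6\Vert f(T)v\Vert^2\leq\iiint\Vert g(rT)g(tT)g(\tau T)f(T)v\Vert^2\frac{dr}{|r|}\frac{dt}{|t|}\frac{d\tau}{|\tau|}.
\end{equation*}
By symmetry it is enough to integrate over $|r|\leq|t|\leq|\tau|$. The two outer factors absorb $f(T)$ and produce a power of $|r/\tau|$, which is integrable in both $r$ and $\tau$ because $t$ lies between them. The middle factor remains on $v$ and yields $\Vert v\Vert_{g,T}^2$. This proves ii)$\,\Rightarrow\,$i). To our knowledge the argument is new, also for complex operators. \medskip

The other two implications are reduced forms of classical arguments from \cite{McI,ADM,CDMY}, which are also followed in \cite{CMS}. We obtain i)$\,\Rightarrow\,$iii) from a choice of signs, and iii)$\,\Rightarrow\,$ii) from the Cauchy--Schwarz inequality and an absolutely convergent reproducing identity. The decay of $g(rT)g(\tau T)$ in $|r/\tau|$ is classical too. The whole proof contains no convergence lemma, no estimate of an integral operator, no measurable selection and no probability space. No result of \cite{CMS} is used. \medskip

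The plan of the paper: Sections~\ref{sec_Preliminaries} and \ref{sec_Bisectorial} recall the setting and the standard properties of the calculus. Section~\ref{sec_Quadratic} contains the complete proof, with the new step in Proposition~\ref{prop_Three_scales} and the characterization in Theorem~\ref{thm_Main}. Section~\ref{sec_Remarks} comments on the scope of the method.

\section{Preliminaries on Clifford algebras and Hilbert modules}\label{sec_Preliminaries}

We use the setting of \cite{CMS,MS24}. The real \textit{Clifford algebra} $\mathbb{R}_n$ is generated by $e_1,\dots,e_n$ with $e_i^2=-1$ and $e_ie_j=-e_je_i$ for $i\neq j$. It has the basis $e_A=e_{i_1}\dots e_{i_r}$, $A=\{i_1<\dots<i_r\}$, with $e_\emptyset=1$. For $s=\sum_As_Ae_A$ one sets
\begin{equation*}
\Sc(s):=s_\emptyset,\qquad\overline{s}:=\sum\nolimits_A(-1)^{\frac{|A|(|A|+1)}{2}}s_Ae_A,\qquad|s|^2:=\sum\nolimits_As_A^2.
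\end{equation*}
The \textit{paravectors} $s=s_0+s_1e_1+\dots+s_ne_n$ form the space $\mathbb{R}^{n+1}$, and $\mathbb{S}$ is the set of paravectors with $s_0=0$ and $|s|=1$. Each $J\in\mathbb{S}$ spans a copy $\mathbb{C}_J:=\mathbb{R}+J\mathbb{R}$ of the complex plane, and these planes cover $\mathbb{R}^{n+1}$. For $\theta\in(0,\frac{\pi}{2})$, the \textit{double sector} is
\begin{equation*}
D_\theta:=\big\{re^{J\phi}\;\big|\;r\in\mathbb{R}\setminus\{0\},\,J\in\mathbb{S},\,|\phi|<\theta\big\}.
\end{equation*}

\begin{defi}[Intrinsic functions]
A function $f:D_\theta\rightarrow\mathbb{R}_n$ is \textit{intrinsic}, written $f\in\mathcal{N}(D_\theta)$, if
\begin{equation*}
f(x+Jy)=f_0(x,y)+Jf_1(x,y),\qquad J\in\mathbb{S},\;x+Jy\in D_\theta,
\end{equation*}
where $f_0,f_1$ are real valued $C^1$-solutions of the Cauchy--Riemann equations, $f_0$ is even in $y$, and $f_1$ is odd in $y$.
\end{defi}

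Intrinsic functions form a commutative real algebra. They restrict to holomorphic functions $D_\theta\cap\mathbb{C}_J\rightarrow\mathbb{C}_J$ with $f(\overline{s})=\overline{f(s)}$, and so they are real on the real axis. \medskip

A \textit{Hilbert module} is a space $V=V_\mathbb{R}\otimes\mathbb{R}_n$, with $V_\mathbb{R}$ a real Hilbert space, on which $\mathbb{R}_n$ acts from both sides by multiplication in the second factor. For $v=\sum_Av_A\otimes e_A$ and $w=\sum_Bw_B\otimes e_B$ one puts
\begin{equation*}
\langle v,w\rangle:=\sum\nolimits_{A,B}\langle v_A,w_B\rangle_\mathbb{R}\,\overline{e_A}\,e_B\qquad\text{and}\qquad\Vert v\Vert^2:=\Sc\langle v,v\rangle.
\end{equation*}
Then $(V,\Sc\langle\cdot,\cdot\rangle)$ is a real Hilbert space, and $\Vert sv\Vert=|s|\Vert v\Vert$ for paravectors $s$. We write $\mathcal{K}(V)$ for the closed, and $\mathcal{B}(V)$ for the bounded everywhere defined right-linear operators. For $B\in\mathcal{B}(V)$ and $s\in\mathbb{R}_n$, the symbol $Bs$ means $v\mapsto B(sv)$. The adjoint $T^*$ of a densely defined $T\in\mathcal{K}(V)$ is given by $\langle T^*w,v\rangle=\langle w,Tv\rangle$, $v\in\dom(T)$, on its maximal domain. For $B\in\mathcal{B}(V)$, the operator $B^*$ is also the adjoint in the real Hilbert space, so that $\Vert B^*\Vert=\Vert B\Vert$.

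\section{Bisectorial operators and their functional calculus}\label{sec_Bisectorial}

For $T\in\mathcal{K}(V)$ and $s\in\mathbb{R}^{n+1}$, let $Q_s[T]:=T^2-2s_0T+|s|^2$ on $\dom(T^2)$. The \textit{$S$-spectrum} $\sigma_S(T)$ consists of those $s$ for which $Q_s[T]$ has no inverse in $\mathcal{B}(V)$. For all other $s$, the \textit{left $S$-resolvent} is
\begin{equation*}
S_L^{-1}(s,T):=Q_s[T]^{-1}\overline{s}-TQ_s[T]^{-1}.
\end{equation*}

\begin{defi}[Bisectorial operators]
We call $T\in\mathcal{K}(V)$ \textit{bisectorial of angle} $\omega\in(0,\frac{\pi}{2})$ if $\sigma_S(T)\subseteq\overline{D_\omega}$ and each $\varphi\in(\omega,\frac{\pi}{2})$ admits a constant $C_\varphi$ with
\begin{equation}\label{Eq_Resolvent_estimate}
\Vert S_L^{-1}(s,T)\Vert\leq\frac{C_\varphi}{|s|},\qquad s\in\mathbb{R}^{n+1}\setminus(D_\varphi\cup\{0\}).
\end{equation}
\end{defi}

\begin{defi}\label{defi_Spaces}
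Let $m(x):=\min\{x,\frac{1}{x}\}$ for $x>0$. We denote by $\mathcal{N}^\infty(D_\theta)$ the bounded intrinsic functions, and by $\mathcal{N}^0(D_\theta)$ the intrinsic functions $g$ for which there are $\alpha>0$ and $C_\alpha\geq 0$ with
\begin{equation}\label{Eq_Decay}
|g(s)|\leq C_\alpha m(|s|)^\alpha,\qquad s\in D_\theta.
\end{equation}
\end{defi}

These are the spaces of \cite{CMS}, since $\frac{1}{2}m(x)^\alpha\leq\frac{x^\alpha}{1+x^{2\alpha}}\leq m(x)^\alpha$. The space $\mathcal{N}^0(D_\theta)$ is an ideal in $\mathcal{N}^\infty(D_\theta)$, and it contains the regularizer $e(s):=\frac{s}{1+s^2}$. We will use
\begin{equation}\label{Eq_m}
m(xy)\leq\frac{m(x)}{m(y)}\qquad\text{and}\qquad\int_0^\infty m(x)^\beta\frac{dx}{x}=\frac{2}{\beta},\qquad x,y,\beta>0.
\end{equation}
From now on, $T\in\mathcal{K}(V)$ is injective and bisectorial of angle $\omega$, and we fix $\omega<\varphi<\theta<\frac{\pi}{2}$ and $J\in\mathbb{S}$. The contour $\Gamma:=\partial D_\varphi\cap\mathbb{C}_J$ consists of four rays, oriented positively around the two sectors, and $ds_J:=ds/J$.

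\begin{defi}[$\omega$- and $H^\infty$-functional calculus]
For $h\in\mathcal{N}^0(D_\theta)$ and $f\in\mathcal{N}^\infty(D_\theta)$ one defines
\begin{equation}\label{Eq_Calculus}
h(T):=\frac{1}{2\pi}\int_\Gamma S_L^{-1}(s,T)ds_Jh(s)\qquad\text{and}\qquad f(T):=e(T)^{-1}(ef)(T).
\end{equation}
\end{defi}

The following facts are part of the construction of the calculus. They hold whether or not the calculus is bounded. For a) and the formula in b) see \cite[Section~3, in particular Theorems~3.11 and 3.16]{MS24}, and for the density see \cite[Theorem~3.5]{RIGHT}.

\begin{thm}\label{thm_Standard}
\leavevmode
\begin{enumerate}
\item[a)] The map $\mathcal{N}^0(D_\theta)\ni h\mapsto h(T)\in\mathcal{B}(V)$ is real linear, does not depend on $\varphi$ and $J$, and satisfies the product rule $(gh)(T)=g(T)h(T)$. \medskip

\item[b)] The operator $e(T)=T(1+T^2)^{-1}$ is injective, and its range $\dom(T)\cap\ran(T)$ is dense in $V$.
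\end{enumerate}
\end{thm}

By the product rule, the operators $h(T)$ commute with each other, and the two definitions in \eqref{Eq_Calculus} agree on $\mathcal{N}^0(D_\theta)$. From \eqref{Eq_Resolvent_estimate} we get
\begin{equation}\label{Eq_L1}
\Vert h(T)\Vert\leq\frac{C_\varphi}{2\pi}\int_\Gamma|h(s)|\frac{|ds|}{|s|},\qquad h\in\mathcal{N}^0(D_\theta).
\end{equation}
For $g\in\mathcal{N}^0(D_\theta)$ and real $t\neq 0$, put $g_t(s):=g(ts)$. By \eqref{Eq_m}, we have $g_t\in\mathcal{N}^0(D_\theta)$, and dominated convergence in \eqref{Eq_L1} shows that $t\mapsto g_t(T)$ is norm continuous. Since $S_L^{-1}(ts,tT)=\frac{1}{t}S_L^{-1}(s,T)$, and since $s\mapsto ts$ preserves the oriented contour $\Gamma$, we also have $g(tT)=g_t(T)$. \medskip

The last standard fact concerns the adjoint and is a special case of the results of \cite{ADJOINT}. For completeness we verify it directly. The device of pairing $s$ with $\overline{s}$ goes back to \cite{Gantner}.

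\begin{lem}\label{lem_Adjoint}
The operator $T^*$ is bisectorial of angle $\omega$, and $h(T^*)=h(T)^*$ for $h\in\mathcal{N}^0(D_\theta)$.
\end{lem}

\begin{proof}
For $s\notin\overline{D_\omega}$, consider the bounded operators $R:=Q_s[T]^{-1}$ and $P:=TR$. On $\dom(T)$ we have $RT=P$ and $PT=1+2s_0P-|s|^2R$. Hence $T^*R^*=P^*$ and $T^*P^*=1+2s_0P^*-|s|^2R^*$, which gives $Q_s[T^*]R^*=1$. The kernel of $Q_s[T^*]$ is orthogonal to $\ran(Q_s[T])=V$, so $Q_s[T^*]^{-1}=R^*$. For $p$ in a plane $\mathbb{C}_I$ that contains $s$, the operator
\begin{equation*}
A_T(s,p):=S_L^{-1}(s,T)p+S_L^{-1}(\overline{s},T)\overline{p}=2\Sc(\overline{s}p)R-2\Sc(p)P
\end{equation*}
is a real combination of $R$ and $P$. Therefore $A_{T^*}(s,p)=A_T(s,p)^*$. Now the identity $2S_L^{-1}(s,T^*)=A_{T^*}(s,1)-A_{T^*}(s,I)I$ shows that $T^*$ satisfies \eqref{Eq_Resolvent_estimate}, for every admissible angle, with twice the constant. Finally, the values of $ds_Jh(s)$ at conjugate points of $\Gamma$ are conjugate. Thus $2\pi h(T)$ is the integral of $A_T(s,ds_Jh(s))$ over the upper half of $\Gamma$. The same is true for $T^*$, and $h(T^*)=h(T)^*$ follows.
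\end{proof}

\section{Quadratic estimates}\label{sec_Quadratic}

We start with three elementary properties of a decaying function, one for each implication of Theorem~\ref{thm_Main}.

\begin{lem}\label{lem_Elementary}
Let $0\neq g\in\mathcal{N}^0(D_\theta)$, with $\alpha$ and $C_\alpha$ as in \eqref{Eq_Decay}. Then there are constants $M,\kappa,K>0$ such that \medskip

\begin{enumerate}
\item[a)] $\sum_{k\in\mathbb{Z}}|g(2^ks)|\leq M$ for all $s\in D_\theta$; \medskip

\item[b)] $\int_{-\infty}^\infty g(ts)^2\frac{dt}{|t|}=\kappa$ for all $s\in D_\theta$; \medskip

\item[c)] $\Vert(fg_rg_\tau)(T)\Vert\leq K\Vert f\Vert_\infty|r/\tau|^{\frac{\alpha}{2}}$ for all $f\in\mathcal{N}^\infty(D_\theta)$ and $r,\tau\in\mathbb{R}\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
a)\;\;By \eqref{Eq_Decay}, the terms with $2^k|s|\leq 1$ and those with $2^k|s|>1$ are each dominated by a geometric series. So we can take $M=\frac{2C_\alpha}{1-2^{-\alpha}}$. \medskip

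b)\;\;By \eqref{Eq_m}, the integral converges locally uniformly in $s$, so it is holomorphic on each slice of $D_\theta$. For real $s$, the substitution $t\mapsto t/s$ shows that it equals $\kappa:=\int_{-\infty}^\infty g(t)^2\frac{dt}{|t|}$. The identity theorem extends this to both sectors of each slice. Moreover $\kappa>0$, because $g$ is real on $\mathbb{R}\setminus\{0\}$ and, again by the identity theorem, does not vanish identically there. \medskip

c)\;\;The product $m(|rs|)m(|\tau s|)$ is at most $|r/\tau|$ and at most $m(|\tau s|)$. Taking the geometric mean of these two bounds, we obtain
\begin{equation*}
|f(s)g(rs)g(\tau s)|\leq C_\alpha^2\Vert f\Vert_\infty|r/\tau|^{\frac{\alpha}{2}}m(|\tau s|)^{\frac{\alpha}{2}}.
\end{equation*}
Now \eqref{Eq_L1} and \eqref{Eq_m} give the claim, with $K=\frac{8C_\varphi C_\alpha^2}{\pi\alpha}$.
\end{proof}

The next proposition is the main step.

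\begin{prop}\label{prop_Three_scales}
Let $0\neq g\in\mathcal{N}^0(D_\theta)$, and suppose that for some $c_g,d_g>0$
\begin{equation}\label{Eq_Two_sided}
c_g\Vert v\Vert\leq\Vert v\Vert_{g,T}\leq d_g\Vert v\Vert,\qquad v\in V.
\end{equation}
Then $f(T)\in\mathcal{B}(V)$ for every $f\in\mathcal{N}^\infty(D_\theta)$, and with $\alpha$ and $K$ from Lemma~\ref{lem_Elementary},
\begin{equation}\label{Eq_Explicit}
\Vert f(T)\Vert\leq\frac{\sqrt{24}\,Kd_g}{\alpha c_g^3}\Vert f\Vert_\infty.
\end{equation}
\end{prop}

\begin{proof}
Let $v=e(T)u$ with $u\in V$, and put $w:=(ef)(T)u$. Then $e(T)w=(ef)(T)v$, which means that $v\in\dom(f(T))$ and $f(T)v=w$. We apply the lower estimate in \eqref{Eq_Two_sided} to $w$, then to $g_\tau(T)w$, and then to $g_t(T)g_\tau(T)w$. The resulting integrand is nonnegative and symmetric in $r,t,\tau$, and there are six ways to order $|r|,|t|,|\tau|$. Hence
\begin{align*}
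c_g^6\Vert w\Vert^2&\leq\iiint_{\mathbb{R}^3}\Vert g_r(T)g_t(T)g_\tau(T)w\Vert^2\frac{dr}{|r|}\frac{dt}{|t|}\frac{d\tau}{|\tau|} \\
&=6\iiint_{|r|\leq|t|\leq|\tau|}\Vert g_r(T)g_t(T)g_\tau(T)w\Vert^2\frac{dr}{|r|}\frac{dt}{|t|}\frac{d\tau}{|\tau|}.
\end{align*}
By the product rule,
\begin{equation*}
g_r(T)g_t(T)g_\tau(T)w=(efg_rg_tg_\tau)(T)u=(fg_rg_\tau)(T)g_t(T)v.
\end{equation*}
So Lemma~\ref{lem_Elementary}~c) and Tonelli's theorem yield
\begin{align*}
c_g^6\Vert w\Vert^2&\leq 6K^2\Vert f\Vert_\infty^2\int_{-\infty}^\infty\bigg(\int_{|r|\leq|t|}\Big|\frac{r}{t}\Big|^\alpha\frac{dr}{|r|}\bigg)\bigg(\int_{|\tau|\geq|t|}\Big|\frac{t}{\tau}\Big|^\alpha\frac{d\tau}{|\tau|}\bigg)\Vert g_t(T)v\Vert^2\frac{dt}{|t|} \\
&=\frac{24K^2}{\alpha^2}\Vert f\Vert_\infty^2\Vert v\Vert_{g,T}^2\leq\frac{24K^2d_g^2}{\alpha^2}\Vert f\Vert_\infty^2\Vert v\Vert^2,
\end{align*}
since both inner integrals equal $\frac{2}{\alpha}$. This is the bound \eqref{Eq_Explicit} on the dense subspace $\ran(e(T))$. The operator $f(T)$ is closed, because its graph is $\{(x,y)\;|\;e(T)y=(ef)(T)x\}$. Therefore $f(T)$ is everywhere defined and satisfies \eqref{Eq_Explicit}.
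\end{proof}

We can now prove the characterization from \cite[Theorem~4.7]{CMS}.

\begin{thm}\label{thm_Main}
Let $T\in\mathcal{K}(V)$ be an injective bisectorial operator of angle $\omega\in(0,\frac{\pi}{2})$ in a Hilbert module $V$, and let $\theta\in(\omega,\frac{\pi}{2})$. With the notation \eqref{Eq_Quadratic_norm}, the following are equivalent: \medskip

\begin{enumerate}
\item[i)] There is $c\geq 0$ such that all $f\in\mathcal{N}^\infty(D_\theta)$ satisfy
\begin{equation*}
f(T)\in\mathcal{B}(V)\qquad\text{and}\qquad\Vert f(T)\Vert\leq c\Vert f\Vert_\infty.
\end{equation*}

\item[ii)] For some/each $0\neq g\in\mathcal{N}^0(D_\theta)$, there are $c_g,d_g>0$ with
\begin{equation*}
c_g\Vert v\Vert\leq\Vert v\Vert_{g,T}\leq d_g\Vert v\Vert,\qquad v\in V.
\end{equation*}

\item[iii)] For some/each $0\neq g\in\mathcal{N}^0(D_\theta)$, there are $\widetilde{c}_g,\widetilde{d}_g\geq 0$ with
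\begin{equation*}
\Vert v\Vert_{g,T}\leq\widetilde{c}_g\Vert v\Vert\qquad\text{and}\qquad\Vert v\Vert_{g,T^*}\leq\widetilde{d}_g\Vert v\Vert,\qquad v\in V.
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
Fix an arbitrary $0\neq g\in\mathcal{N}^0(D_\theta)$. We prove i)$\,\Rightarrow\,$iii)$\,\Rightarrow\,$ii)$\,\Rightarrow\,$i) for this $g$. As i) does not involve $g$, and as $0\neq e\in\mathcal{N}^0(D_\theta)$, this covers both readings of ``some/each''. \medskip

For the implication i)$\,\Rightarrow\,$iii), let $L$ be $T$ or $T^*$. By Lemma~\ref{lem_Adjoint}, in both cases $\Vert h(L)\Vert\leq c\Vert h\Vert_\infty$ for $h\in\mathcal{N}^0(D_\theta)$. Fix $v\in V$, $t\neq 0$ and $N\in\mathbb{N}$. For any $x,y\in V$, one of the two signs gives $\Vert x\pm y\Vert^2\geq\Vert x\Vert^2+\Vert y\Vert^2$. Choosing signs $\varepsilon_k=\pm 1$ one after another in this way, we get
\begin{equation*}
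\sum_{|k|\leq N}\Vert g(2^ktL)v\Vert^2\leq\bigg\Vert\bigg(\sum_{|k|\leq N}\varepsilon_kg_{2^kt}\bigg)(L)v\bigg\Vert^2\leq c^2M^2\Vert v\Vert^2,
\end{equation*}
where the second inequality uses Lemma~\ref{lem_Elementary}~a). The two outer terms do not involve the signs. Letting $N\rightarrow\infty$ and integrating gives
\begin{equation*}
\Vert v\Vert_{g,L}^2=\int_{1\leq|t|<2}\sum_{k\in\mathbb{Z}}\Vert g(2^ktL)v\Vert^2\frac{dt}{|t|}\leq 2\ln(2)c^2M^2\Vert v\Vert^2.
\end{equation*}

For the implication iii)$\,\Rightarrow\,$ii), we may assume $\widetilde{c}_g,\widetilde{d}_g>0$, and only the lower estimate needs a proof. Lemma~\ref{lem_Elementary}~b) and Fubini's theorem give
\begin{equation}\label{Eq_Reproducing}
\int_{-\infty}^\infty(eg_t^2)(T)\frac{dt}{|t|}=\frac{1}{2\pi}\int_\Gamma S_L^{-1}(s,T)ds_Je(s)\int_{-\infty}^\infty g(ts)^2\frac{dt}{|t|}=\kappa e(T).
\end{equation}
The double integral converges absolutely by \eqref{Eq_Resolvent_estimate}, since $\int_{-\infty}^\infty|g(ts)|^2\frac{dt}{|t|}\leq\frac{2C_\alpha^2}{\alpha}$ and $e\in\mathcal{N}^0(D_\theta)$. Let $v,u\in V$ and $w:=e(T)^*u$. From \eqref{Eq_Reproducing}, Lemma~\ref{lem_Adjoint} and the Cauchy--Schwarz inequality, we obtain
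\begin{equation*}
\kappa\Sc\langle v,w\rangle=\kappa\Sc\langle e(T)v,u\rangle=\int_{-\infty}^\infty\Sc\big\langle g(tT)v,g(tT^*)w\big\rangle\frac{dt}{|t|}\leq\widetilde{d}_g\Vert v\Vert_{g,T}\Vert w\Vert.
\end{equation*}
Because $e(T)$ is injective, these vectors $w$ are dense in $V$. Letting $w\rightarrow v$ gives $\kappa\Vert v\Vert\leq\widetilde{d}_g\Vert v\Vert_{g,T}$. So ii) holds with $c_g=\kappa/\widetilde{d}_g$ and $d_g=\widetilde{c}_g$. \medskip

The implication ii)$\,\Rightarrow\,$i) is Proposition~\ref{prop_Three_scales}.
\end{proof}

\section{Concluding remarks on the method}\label{sec_Remarks}

\textit{The choice of the measure.} It matters that Lemma~\ref{lem_Elementary}~b) uses $\frac{dt}{|t|}$. In the June 2025 version of \cite{CMS}, the lower bound in iii)$\,\Rightarrow\,$ii) is proportional to $\int_{-\infty}^\infty g(t)^2\frac{dt}{t}$. That number vanishes whenever $g$ is even or odd, for instance for $g=e$. The constant $\kappa$ is positive for every $g\neq 0$, so these functions need no separate treatment here. \medskip

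\textit{The constant.} The bound \eqref{Eq_Explicit} contains $c_g^{-3}$, whereas the comparison of quadratic norms gives a bound proportional to $c_g^{-1}$. In exchange, no normalizing integral of $g$ enters \eqref{Eq_Explicit}. Neither feature affects the statement of Theorem~\ref{thm_Main}. \medskip

\textit{Complex operators.} The proof of Proposition~\ref{prop_Three_scales} uses only the product rule, the estimate \eqref{Eq_L1} and Theorem~\ref{thm_Standard}~b). It therefore applies unchanged to injective bisectorial operators in a complex Hilbert space, with complex valued $f$ and $g$. The rest of Section~\ref{sec_Quadratic} carries over once $g(s)^2$ is replaced by $g(s)\overline{g(\overline{s})}$. This gives a proof of McIntosh's theorem for bisectorial operators by the same three steps.

\end{document}
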